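\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title{Nonlinearly Causal Viscous Fluids and Complete, Stable Flat Bounces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a single viscous fluid can carry a spatially flat universe in General Relativity from a contracting radiation era, through a bounce, to an expanding radiation era. The fluid is a fourteen-field theory of divergence type and has Israel--Stewart form near equilibrium. At every time its equations are symmetric hyperbolic, its characteristic speeds are strictly subluminal, and the second law holds exactly. The scale factor can be prescribed freely on any finite interval. This follows from a general theorem: two ordinary eras of a fluid can be joined along an arbitrary history, by changing the fluid only away from equilibrium, if and only if the comoving entropy increases. With a positive cosmological constant and toroidal sections, the bounce and its past and future geodesic completeness are nonlinearly stable without symmetry. The existence result extends to $R+\alpha R^2$ gravity and Loop Quantum Cosmology. In these fluids equilibrium is a local but not a global maximum of the entropy, and we show that this is unavoidable.
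\end{abstract}

\section{Introduction}

The singularity theorems \cite{Penrose,HP} tie the beginning of the universe to energy conditions on matter. Bouncing cosmologies replace that beginning by a passage from contraction to expansion \cite{BP}. In General Relativity (GR), a spatially flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe can make this passage only by violating the null energy condition (NEC).

Violating the NEC is difficult. In broad classes of field theories and ideal media it entails an instability or superluminal propagation \cite{DGNR,BHM}, and Horndeski theories face a further obstruction when the whole history is considered \cite{LMR,Kobayashi}. Complete, linearly stable flat bounces have been obtained by modifying the gravitational dynamics, with operators beyond Horndeski \cite{CPST,MRV} and recently with a generalised Proca field \cite{Nilsson}. Positive spatial curvature offers another route \cite{Easson}.

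Y\i ld\i z, Kayk\i\ and G\"udekli \cite{YKG} proposed instead the bulk pressure of Israel--Stewart theory \cite{IS}, which need not vanish with the Hubble rate. Their existence lemma is local near the bounce. It tests causality through the relaxation time and a sound speed, and it leaves the stability analysis open. The characteristics of the nonlinear equations are known \cite{BDN,CSBDN}, and they prevent a causal bulk-viscous fluid from reaching such a bounce from equilibrium. The causal bulk theory of \cite{Gavassino} obeys the dominant energy condition, and closures with a non-negative distribution function obey the strong one \cite{GGMR}. One might therefore suspect that causality, hyperbolicity and the second law together force the NEC on every fluid that starts in equilibrium.

We show that they do not. We use the divergence-type theories of Liu, M\"uller and Ruggeri \cite{LiuMR} in the general form given by Geroch and Lindblom \cite{GL}. These have the fields of the full Israel--Stewart theory, including heat flux and shear stress. The last two vanish in an FLRW universe, but they enter its characteristics. To our knowledge, the result is the first flat bounce in GR from equilibrium to equilibrium with a fluid that is causal and obeys the second law throughout.

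Sec.~\ref{sec:theory} reduces causality along an FLRW solution to two scalar inequalities and proves the general existence theorem. Sec.~\ref{sec:results} constructs the bounces, proves their nonlinear stability, and treats $f(R)$ gravity and Loop Quantum Cosmology (LQC). Sec.~\ref{sec:discussion} discusses the scope of the results.

\section{Causal Viscosity and Divergence-Type Theory}\label{sec:theory}

The signature is $(-+++)$, and components refer to orthonormal frames. We write $H=\dot a/a$ and $\theta=3H$. The total pressure is $P=p+\Pi$, where $p$ is the equilibrium pressure, and $h=\rho+P$.

\subsection{Limitations of Pure Bulk Viscosity}\label{sec:bulk}

In the model of \cite{YKG}, both the full and the truncated transport equation can be written as
\[
\dot P=-K\theta-\Pi/\tau ,
\]
with $K$ a function of the state. In the truncated case $K=h\,p'(\rho)+\zeta/\tau$. The squared characteristic speed is $K/h$ \cite{BDN}. Suppose that $h>0$ initially and that $0\le K/h\le1$ up to a first zero of $h$, at which $\rho+p>0$ and $\tau>0$. Then $K=0$ at that zero, so $\dot h=(\rho+p)/\tau>0$ there, which is impossible. This elementary consequence of \cite{BDN} applies to the scale factor used in \cite{YKG},
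\begin{equation}\label{eq:ansatz}
a(t)=a_b\,(1+t^2/t_0^2)^{q},\qquad q>0,
\end{equation}
for which $h$ turns negative at $t=-t_0$. A causal realization of \eqref{eq:ansatz} therefore needs more fields.

\subsection{Transport Equations}

A state is $X=(\xi,\beta_\mu,\lambda_{\mu\nu})$, with $\beta^\mu$ future timelike and $\lambda_{\mu\nu}$ symmetric and trace-free. Following \cite{GL}, a \emph{fluid} is a smooth Lorentz-invariant function $\chi(X)$ together with a smooth, covariant, symmetric trace-free tensor $I^{\mu\nu}(X)$ such that
\begin{equation}\label{eq:second}
\sigma\equiv-\lambda_{\mu\nu}I^{\mu\nu}>0\qquad\text{whenever }\lambda\ne0 .
\end{equation}
With $\chi^\mu=\partial\chi/\partial\beta_\mu$, the currents are
\[
J^\mu=(N^\mu,T^{\mu\nu},A^{\mu\nu\kappa})=\partial\chi^\mu/\partial X .
\]
The tensor $T^{\mu\nu}$ is symmetric, and $A^{\mu\nu\kappa}$ is symmetric and trace-free in its last two indices. The equations of motion are
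\begin{equation}\label{eq:eom}
\nabla_\mu N^\mu=0,\qquad \nabla_\mu T^{\mu\nu}=0,\qquad \nabla_\mu A^{\mu\nu\kappa}=I^{\nu\kappa}.
\end{equation}
The entropy current $S^\mu=\chi^\mu-X\cdot J^\mu$ satisfies $dS^\mu=-X\cdot dJ^\mu$. Hence $\nabla_\mu S^\mu=\sigma\ge0$ holds exactly for every solution. The equilibrium states are those with $\lambda=0$.

Let $\cE^\mu$ be the Hessian of $\chi^\mu$, so that $\cE^\mu(Y,Y')=Y\cdot dJ^\mu(Y')$. Then \eqref{eq:eom} is the symmetric system $\cE^\mu\nabla_\mu X=(0,0,I)$. We call a state \emph{causal} if
\begin{equation}\label{eq:causal}
\cE_k\equiv\cE^0+k_i\cE^i\quad\text{is positive definite for all }k\in\R^3,\ |k|\le1 .
\end{equation}
This is the strict form of the condition in \cite{GL}. It is open and Lorentz invariant. At a causal state the equations are symmetric hyperbolic for every observer, and all fourteen characteristic speeds are real and of modulus less than one. Moreover $S^0$ is locally a strictly concave function of $J^0$, with Hessian $-(\cE^0)^{-1}$.

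We decompose a state by writing $\beta_\mu=bu_\mu$, with $b>0$ and $u$ a unit vector, and
\[
z=-\tfrac43\lambda_{\mu\nu}u^\mu u^\nu,\qquad
v_\mu=(\delta_\mu^\nu+u_\mu u^\nu)\lambda_{\nu\kappa}u^\kappa .
\]
Let $\varpi_{\mu\nu}$ be the trace-free part of the projection of $\lambda_{\mu\nu}$ orthogonal to $u$. The variables $z$, $v$ and $\varpi$ describe the bulk, heat and shear sectors. In equilibrium $b$ is the inverse temperature.

\paragraph{The massless gas.}
Our starting fluid is the usual kinetic example (cf.~\cite{NR}), truncated at second order in $\ell=\lambda_{\mu\nu}p^\mu p^\nu$:
\begin{equation}\label{eq:gas}
\begin{aligned}
\chi_{\rm gas}&=\int e^{\xi+\beta\cdot p}\bigl(1+\ell+\tfrac12\ell^2\bigr)\frac{d^3p}{p^0},\\
I_{\rm gas}^{\mu\nu}&=-\frac{\nu_0}{b^2}\int e^{\xi+\beta\cdot p}\,\ell\,p^\mu p^\nu\,\frac{d^3p}{p^0}.
\end{aligned}
\end{equation}
The integrals run over the future null cone, and $\nu_0>0$ is a constant. Condition \eqref{eq:second} is evident. At $\lambda=0$,
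\[
\cE_k(Y,Y)=\int e^{\xi+\beta\cdot p}(p^0+k_ip^i)\bigl(Y_\xi+Y_\mu p^\mu+Y_{\mu\nu}p^\mu p^\nu\bigr)^2\frac{d^3p}{p^0}.
\]
Since $Y_{\mu\nu}$ is trace-free, the polynomial vanishes on the cone only if $Y=0$. So every equilibrium state is causal. Its particle, energy and entropy densities are
\begin{equation}\label{eq:eos}
n=8\pi e^\xi b^{-3},\qquad \rho=3p=3n/b,\qquad s=(4-\xi)n .
\end{equation}

\subsection{Isotropic States}

For an arbitrary fluid, consider the states with $v=\varpi=0$, that is, $\lambda_{\mu\nu}=-z(u_\mu u_\nu+\frac14g_{\mu\nu})$. In the rest frame they are labelled by $x=(\xi,b,z)$. Put
\begin{gather*}
n=N^0,\quad \rho=T^{00},\quad P=T^{11},\quad s=S^0,\quad \Phi=\chi^0,\\
\cA=A^{000},\quad \cQ=2A^{110},\quad j=\cA+\cQ,\quad \cI=I^{00}.
\end{gather*}
By isotropy, $n,\rho,P,\cA,\cQ$ determine all the currents. An infinitesimal boost with velocity $V$ displaces the state by a vector $B_V$ whose nonzero components are
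\begin{equation}\label{eq:boost}
\delta\beta_i=bV_i,\qquad \delta\lambda_{0i}=zV_i .
\end{equation}
It changes $\chi^i$ by $\Phi V^i$, and this must equal $B_V\cdot J^i$. Together with the definitions of $J^0$ and $S^0$, this gives
\begin{equation}\label{eq:thermo}
d\Phi=n\,d\xi-\rho\,db-\cA\,dz,\qquad \Phi=bP+z\cQ,\qquad s=bh+zj-\xi n .
\end{equation}
In an FLRW metric of any spatial curvature, \eqref{eq:eom} reduces to
\begin{equation}\label{eq:flrw}
\dot n=-\theta n,\qquad \dot\rho=-\theta h,\qquad \dot\cA=-\theta j+\cI ,
\end{equation}
and the entropy obeys $\dot s+\theta s=\sigma=z\cI$.

We shall add to $\chi$ terms of the form $\psi_0(x)+\psi_1(x)|v|^2$. On isotropic states they change $\Phi$ and $P$ by
\begin{equation}\label{eq:add}
\delta\Phi=-\partial_b\psi_0,\qquad
\delta P=-\frac{\partial_b\psi_0}{b}+\frac{8z}{3b^2}\,\partial_z\psi_0+\frac{2z^2}{b^2}\,\psi_1 .
\end{equation}
The first formula holds because $\beta_0=-b$. For the second, use $P=\partial^2\chi/\partial\beta_1^2$. Switching on $\beta_1$ at fixed $\beta_0$ and $\lambda$ changes $b$ by $-\beta_1^2/2b$, changes $z$ by $4z\beta_1^2/3b^2$, and gives $|v|^2=z^2\beta_1^2/b^2$, all up to $O(\beta_1^4)$.

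\paragraph{The Israel--Stewart limit.}
Near a causal equilibrium, write $\cA=\cA_e(n,\rho)-cz+O(z^2)$ and $\cI=\iota z+O(z^2)$. Concavity of $s$ gives $c>0$, and $\iota>0$ for the production term in \eqref{eq:gas}. From $ds=-\xi\,dn+b\,d\rho+z\,d\cA$, the first-order changes of $b$ and $\xi$ at fixed $n,\rho$ are $-z\partial_\rho\cA_e$ and $z\partial_n\cA_e$. The last identity in \eqref{eq:thermo} then gives
\[
\Pi=-\Gamma z/b+O(z^2),\qquad \Gamma=j-n\partial_n\cA_e-h\partial_\rho\cA_e .
\]
To linear order in $(z,\theta)$, the last equation in \eqref{eq:flrw} is $c\dot z+\iota z=\Gamma\theta$. It implies $\tau\dot\Pi+\Pi=-3\zeta H$, with $\tau=c/\iota>0$ and $\zeta=\Gamma^2/(b\iota)\ge0$.

\subsection{Causality Constraints Along a Solution}

Lorentz covariance fixes part of $\cE_k$ in terms of the background alone. Define
\begin{equation}\label{eq:mD}
m=bh+z\bigl(\cQ+\tfrac83\cA\bigr),\qquad D=b\dot P+z\dot\cQ .
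\end{equation}

\begin{lemma}[Reduced causality condition]\label{lem:reduced}
Let $X(t)$ be an isotropic solution of \eqref{eq:flrw} with $\dot X\ne0$. The forms $\cE_k$, $|k|\le1$, are all positive definite on the span of $\dot X$ and the boosts $B_V$ if and only if
\begin{equation}\label{eq:adm}
m>0,\qquad \frac{D^2}{m}+\theta D+\dot z\,\cI<0 .
\end{equation}
\end{lemma}

\begin{proof}
A boost gives $\delta T^{0i}=hV^i$. Since $A^{0ij}=\frac13\cA\delta^{ij}$, it also gives
\[
\delta A^{00i}=V_jA^{j0i}+V_jA^{0ji}+V^iA^{000}=\bigl(\tfrac12\cQ+\tfrac43\cA\bigr)V^i .
\]
By \eqref{eq:boost}, $\cE^0(B_V,B_V)=m|V|^2$ and $\cE^i(B_V,\dot X)=B_V\cdot\dot J^i=DV^i$. The first two identities in \eqref{eq:thermo} imply $D=n\dot\xi-h\dot b-j\dot z$. Hence \eqref{eq:flrw} gives
\[
\cE^0(\dot X,\dot X)=\dot\xi\dot n-\dot b\dot\rho-\dot z\dot\cA=-\theta D-\dot z\,\cI .
\]
The remaining entries vanish by rotational invariance. For $Y=y\dot X+B_V$ we obtain
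\[
\cE_k(Y,Y)=-(\theta D+\dot z\,\cI)\,y^2+2D\,y\,(k\cdot V)+m|V|^2 ,
\]
and the claim follows.
\end{proof}

For $z\equiv0$, condition \eqref{eq:adm} is the familiar requirement $h>0$ and $0<\dot P/\dot\rho<1$. For $z\ne0$ a boost also changes $A^{00i}$, which has an evolution equation of its own. The quantity that must stay positive is then $m$, and $h$ may change sign. This is how the obstruction of Sec.~\ref{sec:bulk} is avoided.

\subsection{Theorem: Existence of Causal Viscous Histories}

A \emph{history} is a triple of smooth functions $(a,\rho,P)$ on $\R$ with $a>0$ and $\dot\rho=-\theta h$. No sign is imposed on $\rho$ or $h$. A fluid \emph{realizes} the history on an interval if \eqref{eq:flrw} has a smooth solution $x(t)$ there, with the given $a,\rho,P$, all of whose states are causal.

\begin{theorem}[Realization]\label{thm:real}
Fix a history, a reference fluid and times $t_-<t_+$. Put $J_-=(-\infty,t_-]$ and $J_+=[t_+,\infty)$. Suppose that the reference fluid realizes the history on neighbourhoods of $J_\pm$ by solutions $x_\pm$, and that:
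\begin{itemize}
\item[(H1)] both solutions have the same value $na^3=n_0>0$, $\theta\ne0$ on $J_\pm$, and $b\to\infty$ as $|t|\to\infty$;
\item[(H2)] at $t_\pm$ one has $h>0$, $0<\dot P/\dot\rho<1$, $z>0$ and $\dot z\ne0$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] $(sa^3)(t_-)<(sa^3)(t_+)$.
\item[(ii)] There is a fluid that realizes the history on all of $\R$ by a solution equal to $x_\pm$ on $J_\pm$. It equals the reference fluid except where $(\xi,b,z)$ lies in a compact subset of $\{b>0,\,z>0\}$ disjoint from $x_\pm(J_\pm)$.
\end{itemize}
\end{theorem}

\begin{center}
\fbox{\parbox{0.88\linewidth}{\textbf{Main Result 1.} Between two such eras, causality and the second law demand only that the entropy increase. The equation of state and all near-equilibrium transport coefficients can be kept fixed.}}
\end{center}

\begin{proof}
Statement (ii) implies (i), because $\sigma\ge0$ and $\sigma(t_-)>0$. Assume (i). In Steps 1--3 we choose the state and the currents as functions of $t$, subject to \eqref{eq:thermo}, \eqref{eq:flrw} and \eqref{eq:adm}. These functions keep their reference values near $J_\pm$. In Steps 4 and 5 we build a fluid around them. Throughout, $n=n_0/a^3$.

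\medskip\noindent\emph{Step 1: the dissipative variables.}
Choose $t_-<t_1<t_2<t_+$ so that $\theta\ne0$, $h>0$ and $0<\dot P/\dot\rho<1$ on $[t_-,t_1]\cup[t_2,t_+]$. Near $[t_1,t_2]$ set, in any fixed units,
\begin{equation}\label{eq:middle}
\cA=\cI=a^{-3}e^{t},\qquad \cQ=0,\qquad z=\delta\,e^{-t},\qquad \delta>0 .
\end{equation}
These satisfy $\dot\cA=-\theta j+\cI$. Extend $\cA$, $\cI>0$ and $z>0$ smoothly to $[t_-,t_+]$, with the reference values near $t_\pm$. Outside $[t_1,t_2]$ define $\cQ=(\cI-\dot\cA)/\theta-\cA$. Then $\cQ$ is smooth and \eqref{eq:flrw} holds.

We can also arrange that
\[
\int_{t_-}^{t_+}a^3z\,\cI\,dt=(sa^3)(t_+)-(sa^3)(t_-).
\]
Indeed, with $\cI$ fixed, the integral is as small as we please if $\delta$ is small and $z$ is small outside short intervals at the two ends. We then add a non-negative bump to $z$ in $(t_-,t_1)$ to reach the right-hand side, which is positive by (i). The solution of $\dot s+\theta s=z\cI$ now has the reference values near both ends.

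\medskip\noindent\emph{Step 2: the variable $b$.}
At fixed $t$, both $m$ and $D$ are affine in $b$, and $D^2/m$ is convex on $m>0$. So the values $b>0$ that satisfy \eqref{eq:adm} form a convex set. This set is never empty:
\begin{itemize}
\item On $[t_1,t_2]$ let $b\to0$. By \eqref{eq:middle}, $m\to\frac83z\cA>0$ and $D\to0$, while $\dot z\,\cI<0$.
\item On $[t_-,t_1]\cup[t_2,t_+]$ let $b\to\infty$, and put $c_a^2=\dot P/\dot\rho$. Then $m=bh+O(1)$, and $D^2/m+\theta D=-bh\theta^2c_a^2(1-c_a^2)+O(1)$ tends to $-\infty$.
\end{itemize}
Near $t_\pm$ the reference value of $b$ is allowed, by Lemma~\ref{lem:reduced}. The inequalities are strict and do not contain $\dot b$. A partition of unity therefore gives a smooth $b>0$ that satisfies \eqref{eq:adm} and has the reference values near $t_\pm$.

Now define
\begin{equation}\label{eq:xi}
\xi=(bh+zj-s)/n,\qquad \Phi=bP+z\cQ .
\end{equation}
Then $\Phi=s+\xi n-b\rho-z\cA$, and the evolution equations give
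\begin{equation}\label{eq:compat}
\begin{aligned}
\dot\Phi-(n\dot\xi-\rho\dot b-\cA\dot z)&=\dot s+\xi\dot n-b\dot\rho-z\dot\cA\\
&=\theta\,(bh+zj-s-\xi n)=0 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: general position.}
The currents must be single-valued functions of the state, so the curve $x(t)=(\xi,b,z)$ must not meet itself. Choose an open interval $U$ with $\overline U\subset(t_-,t_+)$. Take it so large that all functions have their reference values outside $U$, and that $\theta\ne0$ and $\dot z\ne0$ on $[t_-,t_+]\setminus U$.

Keep $s$, and hence $\sigma=z\cI$, fixed. Perturb the triple $(b,1/z,j)$ by $\phi(t)\mathbf p(t)$, where $\phi\ge0$ is smooth and positive exactly on $U$, and $\mathbf p$ is an $\R^3$-valued polynomial of degree at most four. Recompute $\cI=\sigma/z$, then $\cA$ by integrating \eqref{eq:flrw} from $t_-$, then $\cQ=j-\cA$, and finally $\xi$ and $\Phi$ from \eqref{eq:xi}. Nothing changes outside $U$ provided that
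\[
\int_U\phi\,(\sigma\,\mathbf p_2-\theta\,\mathbf p_3)\,dt=0 .
\]
Let $\mathcal P$ be the vector space of such $\mathbf p$. Identity \eqref{eq:compat} persists, and so does \eqref{eq:adm} when $\mathbf p$ is small.

Within $\mathcal P$ we can prescribe the value and derivative of $\mathbf p$ at one time $t'$, or its values at two times $t',t''$. To do so, interpolate linearly and restore the constraint by adding a multiple of $(t-t')^2(t-t'')^2$ to $\mathbf p_2$. This works because $\sigma>0$ on $U$. At fixed $t$ the map $(b,1/z,j)\mapsto(\xi,b,z)$ is a diffeomorphism. It follows that the maps
\[
(t,\mathbf p)\mapsto(\dot\xi,\dot z)(t)\in\R^2,\qquad
(t,t',\mathbf p)\mapsto x(t)-x(t')\in\R^3
\]
are submersions for $t\in U$, $t'\in\R\setminus\{t\}$ and small $\mathbf p$. Their zero sets have dimension $\dim\mathcal P-1$, so they project to null sets in $\mathcal P$. Fix a small $\mathbf p$ outside both null sets.

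Two times outside $U$ cannot give the same state either. On each side of $U$, the function $n$ is strictly monotone. Between the sides, the non-decreasing function $s/n$ has strictly increased. Thus $x$ is injective on $\R$, and $(\dot\xi,\dot z)\ne0$ on $[t_-,t_+]$. The sets $x(J_\pm)$ are closed because $b\to\infty$.

\medskip\noindent\emph{Step 4: matching the currents.}
Let $\mathbf e_1=(0,1,0)$ and $\mathbf e_2(t)=(-\dot z,0,\dot\xi)$. By Step 3, for small $r>0$ the map
\[
(t,w_1,w_2)\mapsto x(t)+w_1\mathbf e_1+w_2\mathbf e_2(t),\qquad t_-<t<t_+,\quad|w|<2r,
\]
is a chart on a tube in $\{b>0,\,z>0\}$. In this chart $\partial/\partial w_1=\partial_b$. Choose a smooth cutoff $\gamma(t)\ge0$ with compact support in $(t_-,t_+)$ and $\gamma=1$ on $\overline U$. Decrease $r$ until the compact set $\{t\in\operatorname{supp}\gamma,\ |w|\le r\}$ misses $x(J_\pm)$. All changes will be supported in this set. Let $\vartheta(w)$ be a cutoff supported in $|w|\le r$ and equal to one near $w=0$.

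Along the curve put
\[
\Delta(t)=\Phi(t)-\Phi_{\rm ref}(x(t)),\qquad
\omega(t)=n\,d\xi-\rho\,db-\cA\,dz-d\Phi_{\rm ref}|_{x(t)} .
\]
Both vanish outside $U$, and $\omega(\dot x)=\dot\Delta$ by \eqref{eq:compat}. Add to $\chi_{\rm ref}$ the function
\[
\psi_0=-\vartheta(w)\bigl[\Delta\,w_1+\tfrac12\omega(\mathbf e_1)\,w_1^2+\omega(\mathbf e_2)\,w_1w_2\bigr].
\]
On the curve, $-\partial_b\psi_0$ has value $\Delta$ and differential $\omega$. By \eqref{eq:thermo} and \eqref{eq:add}, the fluid now has the chosen $\Phi,n,\rho,\cA$ there.

Next add $\vartheta(w)\psi_1(t)|v|^2$. This leaves $\Phi$ unchanged and shifts $P$ by $2z^2\psi_1/b^2$. Since $z>0$, a unique smooth $\psi_1$, vanishing outside $U$, gives the prescribed $P$. Then $\cQ=(\Phi-bP)/z$ also has its chosen value.

Finally multiply $I_{\rm ref}^{\mu\nu}$ by $[\cI(t)/\cI_{\rm ref}(x(t))]^{\vartheta(w)}$. This factor is smooth and positive, because $z>0$ forces $\cI_{\rm ref}>0$. So \eqref{eq:second} still holds in every state, and $x(t)$ solves \eqref{eq:flrw} for the new fluid.

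\medskip\noindent\emph{Step 5: causality in the other ten directions.}
With positive constants $L_1,L_2,L_3$, add the invariant
\begin{equation}\label{eq:cubic}
\delta\chi=-\gamma(t)\vartheta(w)\,w_1\Bigl[L_1|v|^2+L_2|\varpi|^2+L_3\bigl(\tfrac13w_1^2+w_2^2\bigr)\Bigr].
\end{equation}
It is cubic in quantities that vanish along the solution. The currents, which are second derivatives of $\chi$, are therefore unchanged there.

At a state of the solution, $\partial/\partial\beta_0$ acts on $(w,v,\varpi)$ as $-\partial/\partial w_1$, and $\partial/\partial\beta_i$ acts as $-(z/b)\,\partial/\partial v_i$. Hence the quadratic form $\cE_k$ changes by
\begin{equation}\label{eq:dE}
\delta\cE_k=2\gamma\Bigl[L_1\Bigl(|dv|^2+\frac{2z}{b}\,dw_1\;k\cdot dv\Bigr)+L_2|d\varpi|^2+L_3|dw|^2\Bigr].
\end{equation}
Consider the nested subspaces
\[
W_0=\{dw=d\varpi=dv=0\}\subset W_1=\{dw=d\varpi=0\}\subset W_2=\{dw=0\}
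\]
of $\R^{14}$, of dimensions $4$, $7$ and $12$. The space $W_0$ is the span of $\dot X$ and the boosts. So $\cE_k>0$ on $W_0$, by Lemma~\ref{lem:reduced} and \eqref{eq:adm}.

We use Finsler's lemma: if $Q'\ge0$ and $Q$ is positive definite on $\ker Q'$, then $Q+LQ'>0$ for all large $L$. By compactness of the unit spheres, it holds uniformly for continuous families over $\{t\in\overline U,\ |k|\le1\}$.

On $W_1$, expression \eqref{eq:dE} is $2L_1|dv|^2$, so a large $L_1$ makes the new form positive on $W_1$. With $L_1$ fixed, a large $L_2$ makes it positive on $W_2$. With both fixed, a large $L_3$ makes it positive on $\R^{14}$. Thus $x(t)$ is causal for $t\in\overline U$.

Take also $L_3\ge L_1\max_{[t_-,t_+]}(z/b)^2$. Then \eqref{eq:dE} is non-negative for all $t$. For $t\notin\overline U$ it is added to the form of the reference fluid, which is already positive. So $x(t)$ is causal for every $t$.
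\end{proof}

\section{Results}\label{sec:results}

\subsection{General Remarks}

Theorem~\ref{thm:real} does not use the gravitational field equations. Their only role is to turn a scale factor into a history. In flat GR with cosmological constant $\Lambda$ they read
\begin{equation}\label{eq:einstein}
8\pi G\rho=3H^2-\Lambda,\qquad 4\pi G\,h=-\dot H .
\end{equation}
Hypothesis (H2) asks for a small departure from equilibrium at $t_\pm$. We produce it with a weak bulk viscosity confined to a range of temperatures.

\subsection{Flat GR}

\begin{theorem}[Complete causal bounces]\label{thm:bounce}
Let $\Lambda\ge0$, $T>0$ and $0<C_-<C_+$. Let $a_*$ be any smooth positive function on $\R$ such that
\[
\pm H_*>0,\qquad 3H_*^2=\Lambda+8\pi G\,C_\pm\,a_*^{-4}\qquad\text{for }\pm t\ge T .
\]
Then there are a fluid and a flat FLRW solution of the Einstein--fluid equations, defined for all $t\in\R$, with the following properties.
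\begin{itemize}
\item[(a)] The scale factor equals $a_*$ for $|t|\le T$ and for $|t|\ge T+1$. In between it can be taken arbitrarily close to $a_*$ in $C^\infty$.
\item[(b)] All states of the solution, and all equilibrium states, are causal.
\item[(c)] The fluid has the equilibrium equation of state \eqref{eq:eos}, and it equals the gas \eqref{eq:gas} for all sufficiently large $b$. The solution is exactly in equilibrium for $|t|\ge T+1$.
\item[(d)] The spacetime is timelike and null geodesically complete.
\end{itemize}
\end{theorem}

In particular, one can prescribe \eqref{eq:ansatz} exactly, for any $q$ and $t_0$, on an arbitrarily long interval that contains both crossings of the NEC.

\begin{proof}
Fix $n_0>0$. For $\pm t\ge T$ the gas has the equilibrium solution
\begin{equation}\label{eq:rad}
z=0,\qquad b=b_\pm(t)=\frac{3n_0a_*}{C_\pm},\qquad e^{\xi}=e^{\xi_\pm}=\frac{27n_0^4}{8\pi C_\pm^3}.
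\end{equation}
The last equation in \eqref{eq:flrw} holds because $\cQ=\frac23\cA$ and $\cA\propto a_*^{-5}$. Note that $\xi_+<\xi_-$.

Choose nonzero bump functions $\varphi_\pm(b)$ supported in the open intervals $b_\pm(\{T<\pm t<T+1\})$. Let $\varphi(\xi,b)$ be smooth, compactly supported in $\{b>0\}$, and equal to $\varphi_\pm(b)$ for $\xi$ near $\xi_\pm$. Take as reference fluid
\[
\chi_{\rm ref}=\chi_{\rm gas}+\epsilon\,\varphi(\xi,b)\,z,\qquad I_{\rm ref}=I_{\rm gas}.
\]
It has the equation of state \eqref{eq:eos}. For small $\epsilon>0$ all its equilibria are causal, since $\varphi$ has compact support.

For $|t|\ge T+1$, \eqref{eq:rad} is still a solution. Continue both solutions inward to $|t|=T$ using \eqref{eq:flrw} and the Friedmann equation. This is a regular ODE system, because $\cE^0>0$ and $H\neq0$. So the solutions depend smoothly on $\epsilon$, and they are causal for small $\epsilon$. Write $z=\epsilon z_1+O(\epsilon^2)$.

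We claim that $z_1\not\equiv0$ on each of the two intervals. Since $\rho-3P=O(\epsilon z)=O(\epsilon^2)$, the functions $a$, $n$ and $\rho$ do not change at first order. If $z_1\equiv0$, then $\xi$, $b$ and $\cI$ do not change at first order either. By \eqref{eq:thermo} and \eqref{eq:add}, the first-order changes of $\cA$ and $\cQ$ are then $\epsilon\varphi_\pm'$ and $-8\epsilon\varphi_\pm/3b$. The last equation in \eqref{eq:flrw} gives
\[
b^2\varphi_\pm''+3b\,\varphi_\pm'-8\varphi_\pm=0 .
\]
This equation has no nonzero compactly supported solution, which proves the claim.

Since $z_1=0$ at $|t|=T+1$, there are times with $T<\pm t_\pm<T+1$ at which $z_1\dot z_1\ne0$. The function $z_1$ is linear in $\varphi_\pm$, so we may choose the signs of $\varphi_\pm$ to make $z_1(t_\pm)>0$. For small $\epsilon$, (H1) and (H2) hold, with $\dot P/\dot\rho$ close to $1/3$. Condition (i) holds because $(sa^3)(t_\pm)=n_0(4-\xi_\pm)+O(\epsilon)$.

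Using a fixed cutoff, define $a$ to be the perturbed scale factor near $J_\pm$ and $a_*$ on $[-T,T]$. Define $\rho$ and $P$ by \eqref{eq:einstein}. Theorem~\ref{thm:real} gives (a)--(c). Finally $\inf a>0$, so $dt/d\varsigma$ is bounded along any causal geodesic with affine parameter $\varsigma$. This gives (d).
\end{proof}

The next statement shows that the hypothesis $C_+>C_-$ is necessary. It also shows that the local concavity of the entropy cannot be upgraded to a global maximum principle. Let
\[
s_{\rm eq}(n,\rho)=n\Bigl[4-\ln\frac{27n^4}{8\pi\rho^3}\Bigr]
\]
be the equilibrium entropy density determined by \eqref{eq:eos}.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\Lambda\ge0$, and consider any fluid with equilibrium equation of state \eqref{eq:eos}. Suppose that a flat FLRW solution starts in equilibrium with $H<0$ and $\rho a^4=C_-$, and later reaches $H=0$. Then it passes through states with $\rho>0$ and $s>s_{\rm eq}(n,\rho)$. In any equilibrium state reached after the zero of $H$, one has $\rho a^4>C_-$.
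\end{proposition}

\begin{proof}
Along the solution, $s_{\rm eq}/n=\text{const}+3\ln(\rho a^4)$. By \eqref{eq:einstein}, $\rho\le0$ when $H=0$. As $\rho$ approaches its first zero, $s_{\rm eq}/n\to-\infty$, whereas $s/n$ does not decrease. This proves the first claim. In particular the solution leaves equilibrium, so $s/n$ increases strictly. This proves the second.
\end{proof}

\subsection{Nonlinear Stability}

Take the spatial sections to be a flat torus $\mathbb T^3$. Initial data consist of a metric, a second fundamental form and a state $X$, subject to the Einstein constraints. Since $\cE^0>0$, the map $X\mapsto J^0$ is a local diffeomorphism. We may therefore perturb the metric, the second fundamental form, $N^0$ and $A^{0\nu\kappa}$ freely, read off $T^{0\nu}$ from the constraints, and solve for $X$ pointwise. So the following theorem covers all small inhomogeneous and anisotropic perturbations.

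\begin{theorem}[Stability without symmetry]\label{thm:stable}
Let $\Lambda>0$. Fix a fluid and a solution from Theorem~\ref{thm:bounce}, and any initial time. There is an integer $N$ such that all smooth initial data sufficiently close in the Sobolev space $H^N$ to the FLRW data have a globally hyperbolic development with these properties:
\begin{itemize}
\item[(a)] the fluid state is causal at every point;
\item[(b)] there is an everywhere contracting Cauchy surface and, to its future, an everywhere expanding one;
\item[(c)] the spacetime has smooth spacelike conformal boundaries in the past and the future, and it is timelike and null geodesically complete.
\end{itemize}
For $\Lambda=0$, (a) and (b) hold on any prescribed interval $|t|\le T'$ with $T'\ge T+1$.
\end{theorem}

The proof follows the conformal method of Friedrich \cite{Friedrich}, which L\"ubbe and Valiente Kroon \cite{LVK} applied to ideal radiation. We use two published results.
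\begin{itemize}
\item[(K)] Suppose that a quasilinear symmetric hyperbolic system on $\mathbb T^3$ has a smooth solution on a compact time interval. Then smooth data close to its data in a sufficiently high Sobolev norm have unique smooth solutions on the same interval, and these depend continuously on the data \cite{Kato}.
\item[(F)] Let $g$ solve the Einstein equations with cosmological constant and trace-free $T^{\mu\nu}$, and let $\hat g=\Omega^2g$. By solving wave equations with free Cauchy data, one can impose locally that $\hat R=0$, that the coordinates are $\hat g$-harmonic, and that a $\hat g$-orthonormal frame is in Lorenz gauge. Let $\mathbf u$ consist of the frame and connection coefficients, $\Omega$, $d\Omega$, $\hat\Box\Omega$, the Schouten tensor of $\hat g$, and $\Omega^{-1}$ times the Weyl tensor. Then $\mathbf u$ satisfies a symmetric hyperbolic system with polynomial coefficients, which is regular at $\Omega=0$. Matter enters only in the source terms, through the frame components $\hat T=\Omega^{-4}T$ and through $\hat\nabla\hat T$. See \cite{Friedrich} and \cite[Ch.~13]{VK}.
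\end{itemize}

\begin{proof}
\emph{The bounce.}
Use wave gauge relative to the FLRW metric, and a frame that depends algebraically on $g$. The reduced Einstein equations and \eqref{eq:eom} form a symmetric hyperbolic system for $(g,\partial g,X)$ near the background, by Theorem~\ref{thm:bounce}(b). The gauge propagates because $\nabla_\mu T^{\mu\nu}=0$. By (K), the perturbed solution exists and stays close to the background on any fixed interval $|t|\le T'$ containing the initial time. This gives (b), and it gives (a) on that interval.

Now let $\Lambda>0$. Choose $b_*$ so that the fluid equals the gas for $b>b_*$. Choose $T'\ge T+1$ so that the background has $b\ge2b_*$ for $|t|\ge T'$. We treat $t\ge T'$. The past is handled in the same way, since (K) and (F) hold in both time directions.

\medskip\noindent\emph{Conformal form of the gas.}
In frame components put $\hat X=(\xi,\Omega\beta,\Omega^2\lambda)$. Rescaling $p$ in \eqref{eq:gas} shows that $N,T,A,I$ at $\hat X$ are their values at $X$ multiplied by $\Omega^{-3},\Omega^{-4},\Omega^{-5},\Omega^{-6}$. The three currents are totally symmetric and trace-free. For such a tensor of rank $l$, the $\hat g$-divergence of $\Omega^{-l-2}$ times its frame components is $\Omega^{-l-3}$ times its $g$-divergence. Hence $\hat X$ solves the gas equations in the metric $\hat g$.

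Differentiating these equations shows that $Y_\nu=\hat\nabla_\nu\hat X$ obeys a system with the same principal matrices $\cE^\mu(\hat X)$. Its source is a smooth function of $\hat X$, $Y$ and the curvature of $\hat g$, and this curvature is polynomial in $\mathbf u$. Together with (F), we obtain a symmetric hyperbolic system for $(\mathbf u,\hat X,Y)$ that is regular at $\Omega=0$. We call it the reduced system.

\medskip\noindent\emph{Existence up to conformal infinity.}
For the background take $\Omega=1/a$ and conformal time $\eta$. Then $\hat g$ is flat, the gauge conditions hold, $\hat X$ is a constant causal state, and
\[
\frac{d\Omega}{d\eta}=-\sqrt{\frac{\Lambda+8\pi G\,C_+\Omega^4}{3}} .
\]
So $\Omega$ reaches zero at finite $\eta$. The background continues analytically, as a solution of the reduced system, to a slightly later time at which $\Omega<0$.

For the perturbed solution, choose gauge data on $t=T'$ close to the background ones, with $\Omega$ equal to the constant $1/a(T')$. The data of the reduced system depend continuously on finitely many derivatives of the physical data. By (K), the reduced solution exists on the whole compact slab and is $C^2$-close to the background. Thus $\hat X$ is causal, $d\Omega$ is timelike, and the region $\Omega\ge0$ is foliated by compact spacelike level sets of $\Omega$.

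This solution represents an Einstein--gas solution on all of $\Omega>0$. It does so near the initial slice, by (F) and uniqueness. Suppose it does so on $\Omega>\Omega_1$ for some $\Omega_1>0$. The fields are smooth up to $\Omega=\Omega_1$, so local existence extends the physical solution past that level, and (F) extends the gauge. By uniqueness for the reduced system, the extension agrees with the solution already found. So there is no last level $\Omega_1>0$.

On $\Omega>0$ we have $b=\hat b/\Omega>b_*$, so the gas equations are those of our fluid. The rescaling $\hat X\mapsto X$ preserves \eqref{eq:causal}. This proves (a) and the existence of the conformal boundary.

\medskip\noindent\emph{Completeness.}
Put $\varrho=1/\Omega$. The transformation law of the connection gives
\[
\nabla\nabla\varrho=-\Omega^{-2}\hat\nabla\hat\nabla\Omega+\varrho\;\hat g^{-1}(d\Omega,d\Omega)\,g .
\]
Let $Z$ be the tangent of a future-inextendible causal geodesic of $g$, and let a prime denote its affine derivative. Since $d\Omega$ is timelike on the compact slab, $\varrho'>0$ and
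\[
|\hat\nabla\hat\nabla\Omega(Z,Z)|\le C\,d\Omega(Z)^2=C\,\Omega^4\varrho'^2 .
\]
Therefore $d(\varrho'^2)/d\varrho=2\varrho''\le C'(\varrho'^2/\varrho^2+\varrho)$. Gr\"onwall's inequality gives $\varrho'\le C''\varrho$. The geodesic crosses every level set $\Omega>0$ to its future, so $\varrho\to\infty$ along it. Its affine length is therefore infinite.
\end{proof}

\begin{center}
\fbox{\parbox{0.88\linewidth}{\textbf{Main Result 2.} In GR with $\Lambda>0$ and a suitable causal viscous fluid, an open set of initial data on $\mathbb T^3$ bounces and is geodesically complete in both time directions.}}
\end{center}

\subsection{$f(R)$ Gravity}

With $F=df/dR$, the flat field equations are
\[
8\pi G\rho=3FH^2+3H\dot F-\tfrac12(FR-f),\qquad
8\pi G\,h=H\dot F-\ddot F-2F\dot H .
\]
They imply $\dot\rho=-\theta h$ identically. So every scale factor on whose curvature range $f$ is smooth defines a history, and Theorem~\ref{thm:real} applies.

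For $f=R+\alpha R^2$ with $\alpha>0$, the radiation solutions of GR with $\Lambda=0$ have $R=0$ and remain solutions. Where $H\ne0$, the first equation can be solved for $\dot R$, so the ODE system in the proof of Theorem~\ref{thm:bounce} is again regular. The rest of that proof is unchanged. Hence Theorem~\ref{thm:bounce} holds in this theory with $\Lambda=0$. If $2\alpha\sup|R|<1$ for $a_*$, the solution can be chosen with $F>0$ throughout.

\subsection{Loop Quantum Cosmology}

The effective equations are \cite{AS}
\[
H^2=\frac{8\pi G}{3}\rho\Bigl(1-\frac{\rho}{\rho_c}\Bigr),\qquad
\dot H=-4\pi G\,h\Bigl(1-\frac{2\rho}{\rho_c}\Bigr).
\]
Any scale factor with $\sup H^2<2\pi G\rho_c/3$ defines a smooth history on the branch $\rho<\rho_c/2$. Suppose that $\pm H_*>0$ and $\rho a_*^4=C_\pm$ for $\pm t\ge T$, with $0<C_-<C_+$. Then the proof of Theorem~\ref{thm:bounce} applies without change. Viscosity can thus reverse the contraction while $|\rho|$ stays arbitrarily far below $\rho_c$.

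\section{Discussion and Conclusion}\label{sec:discussion}

\subsection*{Main Results}

\begin{enumerate}
\item Two eras satisfying (H1) and (H2) can be joined causally along any history exactly when the comoving entropy increases (Theorem~\ref{thm:real}).
\item The local bounce of \cite{YKG} is replaced by complete flat bounces of arbitrary shape. They begin and end in equilibrium and satisfy nonlinear causality and the exact second law at all times (Theorem~\ref{thm:bounce}). They also exist in $R+\alpha R^2$ gravity and in LQC.
\item In GR with $\Lambda>0$, these bounces are nonlinearly stable in both time directions without symmetry (Theorem~\ref{thm:stable}).
\end{enumerate}

\subsection*{Physical Significance}

Lorentz covariance, symmetric hyperbolicity, subluminal propagation, a locally concave entropy and the second law do not imply the NEC, even for a fluid that starts as an ordinary gas in equilibrium. No argument based on these principles alone can exclude a flat bounce. Nor can the near-equilibrium transport coefficients decide the question in the setting of Theorem~\ref{thm:real}, which leaves them unchanged.

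What does exclude a bounce is the global form of the maximum entropy principle, whose relation to causality near equilibrium is studied in \cite{GAH}. By Proposition~\ref{prop:sharp}, a bouncing gas must have states of higher entropy than the equilibrium with the same $n$ and $\rho$. Its equilibrium is in this sense metastable.

\subsection*{Future Directions}

The constitutive functions here are constructed from the desired history. We have not derived them from a microscopic model, and a non-negative distribution function cannot produce them. They are causal on an open set containing all equilibria and the whole solution, and we make no claim about other states. The following questions remain open:
\begin{itemize}
\item whether some microscopic system has the required metastable structure;
\item how large the stable neighbourhood can be made, in particular in the anisotropy;
\item whether stability holds for infinite time when $\Lambda=0$.
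\end{itemize}

\subsection*{Concluding Remarks}

Bulk viscosity alone cannot carry a causal fluid from equilibrium across $\rho+P=0$. With the remaining Israel--Stewart fields included, the crossing becomes possible, and it can lead to a complete and stable bounce without any change to the Einstein equations.

\end{document}
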